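\documentclass[12pt]{amsart}
\usepackage{amscd,amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\sC}{{\mathcal C}}
\newcommand{\sO}{{\mathcal O}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sch}{{\mathbf{Sch}}}
\newcommand{\Sm}{{\mathbf{Sm}}}


\begin{document}

\title{Algebraic cobordism of bundles via Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee and Pandharipande proved that split bundles on products of
projective spaces give a basis for the double point cobordism of
vector bundles. We give a short proof, valid over $\Z$, in every rank,
and over every base scheme in their theory. An arbitrary bundle is
compared with the basis inside a single Grassmann bundle, where
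cobordism classes are determined by Chern classes. No degeneration
has to be constructed.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection{Algebraic cobordism}
Levine and Pandharipande \cite{LevP} presented the algebraic cobordism
of Levine and Morel \cite{LM} by generators and double point
relations. The same relations make sense for varieties carrying a
vector bundle, and the resulting groups were determined by Lee and
Pandharipande \cite{LP}. Our purpose is to give a simpler proof of
their results, which are Theorems \ref{one}--\ref{four} below.

Throughout, the ground field $k$ has characteristic $0$. We write
$\Sch_k$ for the separated $k$-schemes of finite type and $\Sm_k$ for
those which are smooth and quasi-projective.

\subsection{Double point relations}\label{defs}
Fix $X\in\Sch_k$ and integers $n,r\geq 0$. Consider isomorphism
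classes of pairs
$$[f:Y\to X,\ E]$$
where $Y\in\Sm_k$ has pure dimension $n$, the morphism $f$ is
projective, and $E$ is a vector bundle of rank $r$ on $Y$. The abelian
group $\omega_{n,r}(X)$ is generated by these classes, with disjoint
union as sum, subject to the following relations.

Suppose $W\in\Sm_k$ has pure dimension $n+1$ and carries a rank $r$
bundle $E$ and a projective morphism
$$(w,\pi):W\to X\times\P^1 .$$
Suppose the divisor $\pi^{-1}(0)$ is a sum $A+B$ of smooth divisors
which meet transversely along $D$. Any of $A$, $B$, $D$ may be empty
or disconnected. Set
$$\P(\pi)=\P\big(\sO_D\oplus\sO_D(A)\big)\to D .$$
For the fiber $W_\zeta$ over each regular value $\zeta\in\P^1(k)$, we
impose
\begin{equation}\label{dpr}
[W_\zeta\to X,E]-[A\to X,E]-[B\to X,E]+[\P(\pi)\to X,E]=0 .
\end{equation}
Here and below, evident pull-backs of bundles are left out of the
notation.

The case $r=0$ is the double point cobordism group $\omega_n(X)$ of
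\cite{LevP}. For $X=\Spec(k)$, the groups are denoted by
$\omega_{n,r}(k)$ and $\omega_n(k)$. Composition defines push-forward
along projective morphisms, and the rule
$$[Z\to X]\cdot[Y,E]=[Z\times Y\to X,E]$$
defines a product
$\omega_*(X)\times\omega_{*,r}(k)\to\omega_{*,r}(X)$.

\subsection{Basis}
For a partition $\nu$, let $\P^\nu=\prod_i\P^{\nu_i}$. Let $\Lambda$
be the set of partitions with at most $r$ parts, written as
$$\lambda=(\lambda_1\geq\cdots\geq\lambda_r\geq 0).$$
For $\lambda\in\Lambda$, let $L_i$ be the line bundle $\sO(1)$ of the
$i^{th}$ factor of $\P^\lambda$, and define
$$E_\lambda=L_1\oplus\cdots\oplus L_r\,,\qquad
\phi_\lambda=[\P^\lambda,E_\lambda]\in\omega_{|\lambda|,r}(k).$$
Parts equal to $0$ contribute trivial summands to $E_\lambda$.

\begin{thm}\label{one}
The classes $[\P^\nu]\cdot\phi_\lambda$, where $\nu$ is any partition,
$\lambda\in\Lambda$, and $|\nu|+|\lambda|=n$, form a basis of
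$\omega_{n,r}(k)\otimes_\Z\Q$.
\end{thm}

In \cite{LP}, the class $[\P^\nu]\cdot\phi_\lambda$ is indexed by the
partition pair $(\nu\cup\lambda,\lambda)$. The integral statement is
the following.

\begin{thm}\label{two}
The $\omega_*(k)$-module $\omega_{*,r}(k)$ is freely generated by the
classes $\phi_\lambda$ for $\lambda\in\Lambda$.
\end{thm}

\subsection{Over $X$}
The groups of a general scheme are obtained from those of a point.

\begin{thm}\label{three}
For every $X\in\Sch_k$, the product induces an isomorphism
$$\omega_*(X)\otimes_{\omega_*(k)}\omega_{*,r}(k)
\stackrel{\sim}{\longrightarrow}\omega_{*,r}(X).$$
\end{thm}

\subsection{Chern invariants}
Let $\sC_{n,r}$ be the degree $n$ part of the ring
$\Q[u_1,\ldots,u_n,v_1,\ldots,v_r]$, where $u_i$ and $v_i$ have
degree $i$. For $\Theta\in\sC_{n,r}$ and a pair $[Y,E]$ over
$\Spec(k)$, intersection in the Chow ring gives a number
\begin{equation}\label{numbers}
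\int_Y\Theta\big(c_1(T_Y),\ldots,c_n(T_Y),c_1(E),\ldots,c_r(E)\big).
\end{equation}

\begin{thm}\label{four}
The numbers \eqref{numbers} are compatible with the relations
\eqref{dpr} and identify $\omega_{n,r}(k)\otimes_\Z\Q$ with the dual
of $\sC_{n,r}$.
\end{thm}

\subsection{Method}
Theorems \ref{one}--\ref{three} all follow from the bijectivity of
\begin{equation}\label{gamma}
\gamma_X:\bigoplus_{\lambda\in\Lambda}\omega_{n-|\lambda|}(X)
\to\omega_{n,r}(X),\qquad
(a_\lambda)\mapsto\sum_\lambda a_\lambda\cdot\phi_\lambda\,.
\end{equation}
The difficult half is surjectivity. A bundle $E$ on $Y$ need not be
globally generated or split, so there is no classifying map with which
to compare $E$ to the bundles $E_\lambda$.

However, $E$ and the $E_\lambda$ with $|\lambda|\leq n$ are all
quotients of $E\oplus\sO^{n+r}$. They are therefore all classified by
maps to one Grassmann bundle $G\to Y$. By solving a triangular system,
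we find a combination of the $\phi_\lambda$, with coefficients in
$\omega_*(Y)$, which has the same Chern class data as $E$. The formula
for the class of a graph in a Grassmann bundle then shows the two are
already cobordant over $G$.

\subsection{Previous work}
Surjectivity is proven in \cite[Sections 2--4]{LP} in several stages.
An auxiliary theory of lists of line bundles is introduced, and
globally generated lists are treated, modulo the positive dimensional
part of $\omega_*(k)$, by the comparison of cobordism with Chow
groups. Global generation is removed by an iterated degeneration to
the normal cone. Higher rank is reduced to lists by a birational
modification and a degeneration of extensions. An induction then
lifts the result from the quotient. Section \ref{grass} below replaces
all of these steps.

The method of \cite{LP} was extended to principal bundles by Preygel
\cite{P} and to filtered bundles by Liu, Tzeng, and Yau \cite{LTY}.
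Both papers build on the results of \cite{LP} for lists. Annala and
Yokura \cite{AY} proved a rank $1$ structure theorem for derived
schemes over Noetherian rings of finite Krull dimension, where the
foundations of \cite{LM} are not available. Like \cite{LP}, we rely on
these foundations.

No result of \cite{LP} is assumed here, but two ideas are taken from
there: the Chern operations with their triangularity
\cite[Sections 1.2 and 4.2]{LP}, and the transfer of relations by
pulling back a universal bundle \cite[Section 2.4]{LP}. Recovering a
class from a Chern class formula for the diagonal is a classical
technique, see Ellingsrud and Str\o mme \cite{ES}. The closest
precedent for our choice of $G$ is Annala's embedding of the cobordism
of $\P(E)$ in that of $\P^\infty\times Y$, used to prove the
projective bundle formula \cite{A1,A2}. See also
\cite[Section 5]{AHI} for Grassmannians as motivic models of the stack
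of vector bundles. What we add is the use of the diagonal of $G$ to
prove surjectivity directly.

\section{Chern classes}

\subsection{Standard properties}\label{standard}
The main theorem of \cite{LevP} identifies $\omega_*$ with the
algebraic cobordism $\Omega_*$ of \cite{LM}. Hence $\omega_*$ has the
following properties, which are all that we use. The schemes in
(i)--(iii) lie in $\Sm_k$.

\begin{enumerate}
\item[(i)] The group $\omega_*(Y)$ is a commutative
$\omega_*(k)$-algebra with unit $[Y\to Y]$, and pull-backs are algebra
homomorphisms. Projective push-forward satisfies the projection
formula and commutes with smooth base change
\cite[Definition 1.1.2 and Theorem 1.2.6]{LM}.

\item[(ii)] There are Chern classes $c_i(E)\in\omega_{\dim Y-i}(Y)$
which commute with pull-back and satisfy the Whitney formula and the
splitting principle. Subtraction in the formal group law is a series
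$x\ominus y\in\omega_*(k)[[x,y]]$ with
$$c_1(L\otimes M^*)=c_1(L)\ominus c_1(M)$$
for all line bundles $L$ and $M$ \cite[Sections 1.1 and 4.1]{LM}.

\item[(iii)] If the zero scheme $Z$ of a section of a rank $d$ bundle
$F$ on $Y$ is smooth of codimension $d$, then $c_d(F)=[Z\to Y]$
\cite[Lemma 6.6.7]{LM}.

\item[(iv)] The classes $[\P^\nu]$ with $|\nu|=m$ form a basis of
$\omega_m(k)\otimes_\Z\Q$, see \cite[Theorem 4.3.7]{LM} and
\cite{LevP}. The square matrix of their Chern numbers is nonsingular
\cite[Theorem 16.7]{MS}.
\end{enumerate}

Since $\omega_m=0$ for $m<0$, monomials in Chern classes of degree
greater than $\dim Y$ vanish. Power series in Chern classes are
therefore finite sums. Property (iv) is needed only for Theorems
\ref{one} and \ref{four}.

\subsection{Operations}
The monomials in the Chern classes of a rank $r$ bundle are indexed by
$\mu\in\Lambda$,
$$c^\mu(E)=c_1(E)^{\mu_1-\mu_2}\,c_2(E)^{\mu_2-\mu_3}\cdots
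c_r(E)^{\mu_r}.$$
The degree of $c^\mu$ is $|\mu|$. For $X\in\Sch_k$, define
$$C_\mu:\omega_{n,r}(X)\to\omega_{n-|\mu|}(X),\qquad
C_\mu\big([f:Y\to X,E]\big)=f_*\,c^\mu(E).$$

To see $C_\mu$ is well-defined, consider a relation \eqref{dpr}. The
closed immersion $(\mathrm{id},\pi):W\to W\times\P^1$ gives the
relation
$$[W_\zeta\to W]-[A\to W]-[B\to W]+[\P(\pi)\to W]=0$$
in $\omega_n(W)$. Multiply by $c^\mu(E)$ and apply $w_*$. By the
projection formula, the result is the value of $C_\mu$ on the left
side of \eqref{dpr}.

Together, the operations form a homomorphism
$$C:\omega_{n,r}(X)\to\bigoplus_{\mu\in\Lambda}\omega_{n-|\mu|}(X).$$

\subsection{Independence}
Order $\Lambda$ totally by declaring $\lambda\prec\mu$ if
$|\lambda|<|\mu|$, or if $|\lambda|=|\mu|$ and $\lambda$ is
lexicographically {\em greater} than $\mu$.

\begin{lem}\label{tri}
The class $c^\mu(E_\lambda)$ vanishes if $\lambda\prec\mu$ and is the
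class of a $k$-point of $\P^\lambda$ if $\lambda=\mu$. The same holds
in the Chow ring.
\end{lem}

\begin{proof}
Let $x_i=c_1(L_i)$. Then $x_i^{\lambda_i+1}=0$, and
$x^\lambda=\prod_i x_i^{\lambda_i}$ is the class of a $k$-point by
(iii). Every other monomial of degree at least $|\lambda|$ in the
$x_i$ vanishes.

By the Whitney formula, $c^\mu(E_\lambda)$ is a product of elementary
symmetric polynomials in the $x_i$. The product is homogeneous of
degree $|\mu|$, and its lexicographically greatest term is $x^\mu$.
So the coefficient of $x^\lambda$ is $0$ if $\lambda\prec\mu$ and $1$
if $\lambda=\mu$. The argument applies equally to Chow classes.
\end{proof}

\begin{prop}\label{ind}
For every $X\in\Sch_k$, the composition $C\circ\gamma_X$ is bijective.
In particular, $\gamma_X$ is injective.
\end{prop}

\begin{proof}
Let $a=[Z\to X]$. Pulling Lemma \ref{tri} back to $Z\times\P^\lambda$
and pushing forward to $X$, we find $C_\mu(a\cdot\phi_\lambda)$ is $0$
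for $\lambda\prec\mu$ and is $a$ for $\lambda=\mu$. Hence
$C\circ\gamma_X$ is triangular with identity maps on the diagonal.
Only the finitely many indices of size at most $n$ occur.
\end{proof}

\section{Grassmann bundles}\label{grass}

\subsection{Graphs}
Let $V$ be a vector bundle of rank $r+N$ on $Y\in\Sm_k$. Let
$\rho:G\to Y$ be the Grassmann bundle of rank $r$ quotients of $V$,
with universal sequence
$$0\to K\to V\to Q\to 0 .$$
The morphism $\rho$ is smooth and projective of relative dimension
$rN$. Define
$$\tau:\omega_n(G)\to\omega_{n,r}(Y),\qquad
\tau\big([h:Z\to G]\big)=[\rho h:Z\to Y,\ h^*Q].$$
A double point relation over $G$ becomes a relation \eqref{dpr} over
$Y$ once $Q$ is pulled back to its total space, so $\tau$ is
well-defined.

\begin{prop}\label{graph}
There are classes $b_\mu\in\omega_*(G)$ for which
$$\delta=\sum_{\mu\in\Lambda}b_\mu\cdot\rho^*C_\mu(\tau(\delta))$$
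for all $\delta\in\omega_n(G)$. In particular, $C\circ\tau$ is
injective.
\end{prop}

\begin{proof}
The series $\prod_{i=1}^r\prod_{j=1}^N(x_i\ominus y_j)$ is symmetric
in the $x_i$ and in the $y_j$, so it is a series in their elementary
symmetric functions. By (ii), there are thus series $B_\mu$ over
$\omega_*(k)$ satisfying
\begin{equation}\label{top}
c_{rN}(F\otimes H^*)=\sum_{\mu\in\Lambda}
B_\mu\big(c_1(H),\ldots,c_N(H)\big)\cdot c^\mu(F)
\end{equation}
for all bundles $F$ and $H$ of ranks $r$ and $N$. Let
$b_\mu=B_\mu(c_1(K),\ldots,c_N(K))$.

By linearity, we may assume $\delta=[h:Z\to G]$. Let $F=h^*Q$, and
form the fiber square
$$\begin{CD}
Z\times_Y G @>{q}>> G\\
@V{p}VV @VV{\rho}V\\
Z @>{\rho h}>> Y
\end{CD}$$
in $\Sm_k$. On $Z\times_Y G$, the composition
$$q^*K\to V\to p^*F$$
vanishes exactly where the two rank $r$ quotients $q^*Q$ and $p^*F$ of
$V$ agree. By the universal property of $G$, its zero scheme is the
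graph of $h$. The graph is isomorphic to $Z$ and has codimension $rN$.
By (iii), \eqref{top}, and (i),
\begin{align*}
[h:Z\to G]&=q_*\,c_{rN}(p^*F\otimes q^*K^*)\\
&=\sum_\mu b_\mu\cdot q_*p^*c^\mu(F)\\
&=\sum_\mu b_\mu\cdot\rho^*(\rho h)_*\,c^\mu(F).
\end{align*}
Finally, $(\rho h)_*\,c^\mu(F)=C_\mu(\tau(\delta))$ by definition.
\end{proof}

\subsection{Surjectivity}

\begin{prop}\label{sur}
For every $X\in\Sch_k$, the map $\gamma_X$ is surjective.
\end{prop}

\begin{proof}
Let $[f:Y\to X,E]$ be a generator of $\omega_{n,r}(X)$. We work first
over $Y$. By Proposition \ref{ind}, there are classes
$a_\lambda\in\omega_{n-|\lambda|}(Y)$ for which
$$\xi=[Y\to Y,E]-\sum_{|\lambda|\leq n}a_\lambda\cdot\phi_\lambda
\ \in\omega_{n,r}(Y)$$
satisfies $C(\xi)=0$.

Let $G$ be the Grassmann bundle of rank $r$ quotients of
$$V=E\oplus\sO_Y^{\,n+r}.$$
A generator $[Z\to Y,F]$ of $\omega_{n,r}(Y)$ lies in the image of
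$\tau$ whenever $F$ is a quotient of the pull-back of $V$. Indeed, the
quotient defines a lift $Z\to G$, which is projective since $Z\to Y$
is projective and $\rho$ is separated.

Every term of $\xi$ is of this kind. The bundle $E$ is the first
summand of $V$. The class $a_\lambda\cdot\phi_\lambda$ is a
$\Z$-linear combination of pairs
$$[Z\times\P^\lambda\to Y,\ E_\lambda],$$
and $E_\lambda$, being generated by $|\lambda|+r\leq n+r$ sections, is
a quotient of the second summand.

Hence $\xi=\tau(\delta)$ for some $\delta\in\omega_n(G)$. Since
$C(\xi)=0$, Proposition \ref{graph} gives $\delta=0$, and so $\xi=0$.
Applying $f_*$, we obtain
\[
[f:Y\to X,E]=\sum_\lambda f_*(a_\lambda)\cdot\phi_\lambda\,. \qedhere
\]
\end{proof}

\subsection{Proofs of Theorems \ref{one}, \ref{two}, and \ref{three}}
By Propositions \ref{ind} and \ref{sur}, the map \eqref{gamma} is
bijective for all $X$, $n$, and $r$. The case $X=\Spec(k)$ is Theorem
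\ref{two}. Tensoring with $\Q$ and using (iv) yields Theorem
\ref{one}. By Theorem \ref{two}, the source of the map in Theorem
\ref{three} is $\bigoplus_\lambda\omega_*(X)\otimes\phi_\lambda$, and
the map itself is $\gamma_X$ in each degree. \qed

\section{Chern invariants}

\subsection{Cobordism invariance}
Only Theorem \ref{four} remains. From now on, Chern classes are taken
in Chow rings. The invariance is a standard type of calculation with
multiplicative classes.

\begin{prop}\label{inv}
Each number \eqref{numbers} vanishes on the relations \eqref{dpr} over
$\Spec(k)$.
\end{prop}

\begin{proof}
Adjoin variables $t_1,\ldots,t_n$, and let
$$\Phi(x)=\prod_{j=1}^n(1+t_jx),\qquad e(x)=\frac{x}{\Phi(x)}\,.$$
The multiplicative class defined by $\Phi$ is
$\Phi(T)=\prod_j\sum_i c_i(T)\,t_j^i$. Its coefficients include all
monomials of degree at most $n$ in the Chern classes of $T$. For each
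of the four spaces $Z$ in \eqref{dpr}, let $\sigma(Z)$ be the
push-forward of $\Phi(T_Z)$ to $W$. Since $E$ comes from $W$, the
projection formula reduces the Proposition to
\begin{equation}\label{sigma}
\sigma(W_\zeta)-\sigma(A)-\sigma(B)+\sigma(\P(\pi))=0 .
\end{equation}

Let $\alpha$, $\beta$, and $s=\alpha+\beta$ be the divisor classes of
$A$, $B$, and $W_\zeta$. Distinct fibers of $\pi$ are disjoint, so
$s\alpha=s^2=0$. Therefore
$$e(s)=s,\qquad e(\beta)=s+e(-\alpha),\qquad
e(\alpha)e(\beta)=e(\alpha)e(-\alpha).$$
By the normal bundle sequence, a smooth divisor of class $d$ has
$\sigma=\Phi(T_W)\,e(d)$. The first three terms of \eqref{sigma} thus
add up to
$$-\Phi(T_W)\big(e(\alpha)+e(-\alpha)\big).$$

The relative tangent bundle of $\P(\pi)\to D$ has first Chern class
$\theta=2\eta+\alpha$, where $\eta=c_1(\sO(1))$ satisfies
$\eta(\eta+\alpha)=0$. So $\theta^2=\alpha^2$, and $\theta$ has degree
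$2$ on the fibers. The push-forward of $\Phi(\theta)$ to $D$ is then
the value at $x=\alpha$ of the polynomial
$$\frac{\Phi(x)-\Phi(-x)}{x}=\frac{1}{e(x)}+\frac{1}{e(-x)}\,.$$
The push-forward of $\Phi(T_D)$ to $W$ is
$\Phi(T_W)\,e(\alpha)e(\beta)=\Phi(T_W)\,e(\alpha)e(-\alpha)$.
Multiplying, we find
$$\sigma(\P(\pi))=\Phi(T_W)\big(e(\alpha)+e(-\alpha)\big),$$
which proves \eqref{sigma}.
\end{proof}

\subsection{Proof of Theorem \ref{four}}
Proposition \ref{inv} provides a map
$$\omega_{n,r}(k)\otimes_\Z\Q\to\sC_{n,r}^* .$$
The monomials $\prod_i c_{\nu_i}(T)\cdot c^\mu(E)$ with
$|\nu|+|\mu|=n$ form a basis of $\sC_{n,r}$. By Theorem \ref{one}, the
two sides have equal dimension, and we need only check injectivity.

Write a nonzero element as
$\xi=\sum_\lambda a_\lambda\cdot\phi_\lambda$ with
$a_\lambda\in\omega_{n-|\lambda|}(k)\otimes_\Z\Q$, and let $\mu$ be
the greatest index for $\prec$ with $a_\mu\neq 0$. By (iv), some
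polynomial $P(T)$ of degree $n-|\mu|$ in the tangent Chern classes has
nonzero integral on $a_\mu$. We evaluate $P(T)\,c^\mu(E)$ on $\xi$. By
Lemma \ref{tri}, the terms with $\lambda\prec\mu$ contribute $0$, and
$$\int_{Z\times\P^\mu}P(T_{Z\times\P^\mu})\,c^\mu(E_\mu)=\int_Z P(T_Z)$$
for every smooth projective $Z$ of dimension $n-|\mu|$. The value on
$\xi$ is therefore the integral of $P(T)$ on $a_\mu$, which is not
zero. \qed

\end{document}
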